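# Multiple photon detection and the dark counts of a localized detector

Claude

*Autonomous unpublished manuscript*

## Introduction

We study the counting statistics of a detector of finite size under three assumptions. The units are such that $\hbar$, $k_B$ and the speed of light equal one.

1. Light is the free quantized electromagnetic field. It is either in the vacuum or in the isotropic chaotic (Gaussian) state with mean cell filling
$$N(\omega)=\frac{\varepsilon}{e^{\omega/\Theta}-1},\qquad 0<\varepsilon\le 1. \qquad (1)$$
Here $\varepsilon=1$ is black-body radiation at temperature $\Theta$, and $\varepsilon<1$ is the same light attenuated.
2. The detector reads the field only in a ball of radius $R$ at $t=0$, or equivalently in the region $r+|t|<R$. An event, for example "$k$ photons are counted", is an operator $0\le\Pi\le1$ in the von Neumann algebra of this region.
3. The same operator describes the event in the vacuum, where its probability is $d$, and in the light, where it is $P$. For $k$ counts we write $d_k$ and $U_k$.

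Lebedev [1] proposed to replace Mandel's theory [2] by the law $U_k=\sum_nP_n\,n^k/(n+1)^{k+1}$, where $P_n$ is the Bose–Einstein distribution, with an overall coefficient proportional to the detection volume. All $k$-photon probabilities are then linear in weak light and keep constant ratios as the volume shrinks. This law rests on a postulated absorption process and has no dark counts. By the Reeh–Schlieder theorem [3], however, $d=0$ implies $\Pi=0$. The question is therefore how large $P$ can be for a given $d$.

The closest answer known to us is that of Falcone and Conti [4]. For coherent states of a scalar field they proved $P\le(\mathcal E_\zeta+e^{\pi^2/2\zeta}\sqrt d)^2$, where $\mathcal E_\zeta$ is an approximation error and $\zeta>0$ is free. The optimized bound decreases only as a power of $1/\ln(1/d)$ and is not claimed to be attainable. Thermal states of a subregion have also been compared through relative entropies [5].

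Here we find the exact power law for thermal light. Put $\theta=R\Theta$. For every size and temperature, all events satisfy
$$P\le C_s\,d^{\,s}\qquad\text{for}\quad 0<s<s_*=\frac2\pi\arctan\frac1{2\theta}, \qquad (2)$$
with an explicit constant $C_s$ independent of the detector. For each $s>s_*$ we construct a photon counter with $U_k/d_k^{\,s}\to\infty$ as $k\to\infty$, so $s_*$ cannot be increased.

For a small volume we obtain more. Let $L=2+\ln(1/d)$, and let $c,C$ denote positive absolute constants that may change from line to line. If $\theta L\le c$, every event satisfies
$$|P-d|\le C\,\varepsilon\, d\,(\theta L)^4, \qquad (3)$$
and for each $d\le c$ this order is attained. We also find the leading term of $U_k-d_k$ for an arbitrary detector.

## Vacuum and thermal light inside the detection volume

The multipole expansion splits the field into independent channels, $2(2l+1)$ for each $l\ge1$. Each channel is a canonical pair $q(r),p(r)$ with energy per unit radius $\frac12[p^2+q'^2+l(l+1)q^2/r^2]$, and the expansion is local in $r$ [6]. The algebra of the ball is generated by the observables $\Phi=\int(f_1q+f_2p)\,dr$, with real smooth $f_1,f_2$ compactly supported in $(0,R)$.

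Let $\omega^2=-\partial_r^2+l(l+1)/r^2$. Round brackets denote scalar products, with a sum over channels understood. In black-body radiation $\Phi$ has variance
$$V^\Theta=\tfrac12\Big(f_1,\omega^{-1}\coth\tfrac{\omega}{2\Theta}\,f_1\Big)+\tfrac12\Big(f_2,\omega\coth\tfrac{\omega}{2\Theta}\,f_2\Big). \qquad (4)$$

Introduce an imaginary time $y$ and the conformal map $r+iy=R\tanh\frac{x+i\varphi}2$, that is,
$$r=\frac{R\sinh x}{\cosh x+\cos\varphi},\qquad y=\frac{R\sin\varphi}{\cosh x+\cos\varphi}. \qquad (5)$$
For $s<1$ the half-strip $x>0$, $|\varphi|<\pi s$ goes to the lens
$$\Lambda_s:\quad r^2+y^2+2R|y|\cot\pi s<R^2, \qquad (6)$$
whose height is $\sup y=R\tan(\pi s/2)$. The half-strip $0<\varphi<\pi$ goes to the whole quadrant $r,y>0$. The map preserves the integral
$$\mathcal D(u)=\iint\Big(|u_r|^2+|u_y|^2+\frac{l(l+1)}{r^2}|u|^2\Big)dr\,dy=\iint\Big(|u_x|^2+|u_\varphi|^2+\frac{l(l+1)}{\sinh^2x}|u|^2\Big)dx\,d\varphi. \qquad (7)$$

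On $L^2(0,\infty)$ define $\kappa\ge0$ by $\kappa^2=-\partial_x^2+l(l+1)/\sinh^2x$. Since $l\ge1$, smooth compactly supported functions form a core of $\kappa^2$. Regard $\tilde f_1=f_1\,dr/dx$ and $\tilde f_2=f_2$ as functions of $x$, and put
$$g=\frac{\kappa^{-1/2}\tilde f_1+i\kappa^{1/2}\tilde f_2}{\sqrt2},\qquad n_s=\frac1{e^{2\pi s\kappa}-1},\qquad V_s=(g,(1+2n_s)g). \qquad (8)$$
Thus $V_s$ is (4) with $f_j,\omega,1/2\Theta$ replaced by $\tilde f_j,\kappa,\pi s$. We claim that
$$V^0=V_1,\qquad V^\Theta\le V_{s_*}. \qquad (9)$$

To prove this, take a half-strip of height $h$ in either pair of coordinates, and let $\lambda$ be $\omega$ or $\kappa$ accordingly. Separation of variables gives
$$\begin{aligned}(f,\lambda^{-1}\coth(h\lambda)f)&=\sup_u\,\{2(f,u_{\rm bottom})-\mathcal D(u)\},\\ (f,\lambda\coth(h\lambda)f)&=\inf\,\{\mathcal D(u):u_{\rm bottom}=f,\ u_{\rm top}=0\}.\end{aligned} \qquad (10)$$
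For $h=\infty$ the top condition is omitted. All functions with finite $\mathcal D$ are admitted: by Hardy's inequality they can be cut off near both ends of the radial axis with an arbitrarily small error in $\mathcal D$.

The map (5) identifies the two problems (10) on the quadrant with those on $0<\varphi<\pi$. Indeed, the top $\varphi=\pi$ is the ray $r>R$, $y=0$, where $f_1=f_2=0$. This gives $V^0=V_1$.

By the definition of $s_*$, the lens $\Lambda_{s_*}$ has height $1/2\Theta$, so its upper half lies in the strip $0<y<1/2\Theta$. In the first problem, restricting $u$ from the strip to the half-lens decreases $\mathcal D$. In the second, an admissible function on the half-lens extends by zero to an admissible function on the strip. Both terms of $V^\Theta$ are therefore at most the corresponding terms of $V_{s_*}$, and (9) is proved.

The equality in (9) is the known thermal character of the vacuum in a ball [7]. Cutting out a Euclidean wedge is a device of replica calculations [5]. A similar tangent occurs in an inequality between the energy and the modular operator [8].

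Write $n=n_1$. We have $\Phi=a(g)+a(g)^\dagger$, where the oscillators $a$ are, in the vacuum, in a chaotic state with filling $n$. The vectors (8) are dense in the norm $(g,(1+2n)g)^{1/2}$, as one sees by taking $\tilde f_2$ in the core of $\kappa^2$ and $\tilde f_1$ in its image under $\kappa^2$. Hence $a(g)$ is a mode of the ball for every $g$ whose $\kappa$-spectrum is compact in $(0,\infty)$.

## Localization of light energy at imaginary time

A classical solution $q,p$ shifts $\Phi$ by $2\,\mathrm{Re}(g,z)$, where
$$z=\frac{\kappa^{1/2}q+i\kappa^{-1/2}\tilde p}{\sqrt2},\qquad \tilde p=p\,\frac{dr}{dx}. \qquad (11)$$
Only $\kappa^{1/2}z$ needs to be square integrable, and $\kappa q$ is defined by completion in the energy norm.

Suppose that the solution continues to $t=iy$ as a function $u(r,y)$ equal to $r^{l+1}$ times a smooth function. This holds for waves of bounded spectrum and for uniform static fields. Then $u$ solves the Euler equation of (7). On the lens its $\varphi$-derivatives decay like $e^{-x}$, so the equation can be solved in the spectral representation of $\kappa$:
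$$\kappa u=\cosh(\kappa\varphi)\,\kappa q+i\sinh(\kappa\varphi)\,\tilde p,\qquad u_\varphi=\sinh(\kappa\varphi)\,\kappa q+i\cosh(\kappa\varphi)\,\tilde p .$$
The two squared norms add up to $2(z,\kappa\cosh(2\kappa\varphi)z)$. Integration over $|\varphi|<\pi s$ gives the sum rule
$$(z,\sinh(2\pi s\kappa)z)=\tfrac12\mathcal D_{\Lambda_s}(u)=\int_{\Lambda_s}\frac{|\mathbf E|^2+|\mathbf B|^2}2\,d^3r\,dy. \qquad (12)$$
In the last integral (6) is read as a four-dimensional region, and the fields are taken at time $iy$.

The state (1) is the vacuum displaced by a classical Gaussian field, over which we average with angle brackets. To construct this field, choose in each channel a real orthonormal basis of functions $\psi$ whose $\omega$-spectra are compact in $(0,\infty)$. Add the solutions
$$q=(N/\omega)^{1/2}\psi,\ \ p=0\qquad\text{and}\qquad q=0,\ \ p=(N\omega)^{1/2}\psi \qquad (13)$$
with independent standard normal coefficients. This increases the variance of $\Phi$ by $\varepsilon(V^\Theta-V^0)$, as required. By (9),
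$$\big\langle[2\,\mathrm{Re}(g,z)]^2\big\rangle\le2\,(g,(n_{s_*}-n)g). \qquad (14)$$

At time $iy$ the two families (13) together multiply the energy at frequency $\omega$ by $\cosh^2\omega y+\sinh^2\omega y$. The mean energy density is therefore
$$\rho(y)=\frac1{\pi^2}\int_0^\infty\omega^3N(\omega)\cosh(2\omega y)\,d\omega, \qquad (15)$$
which is finite for $|y|<1/2\Theta$. Averaging (12) gives
$$J(s)=\big\langle(z,\sinh(2\pi s\kappa)z)\big\rangle=\frac{8\pi}3\int_0^{R\tan(\pi s/2)}(R^2-y^2-2Ry\cot\pi s)^{3/2}\rho(y)\,dy, \qquad (16)$$
which is finite for $s<s_*$.

We shall need the quadratic form
$$Q_s(z)=(z,w_sz),\qquad w_s=\frac1{n_s-n}=\frac{2\sinh(\pi s\kappa)\sinh(\pi\kappa)}{\sinh(\pi(1-s)\kappa)}. \qquad (17)$$
We have $w_s=\sinh(2\pi s\kappa)+2\sinh^2(\pi s\kappa)\coth(\pi(1-s)\kappa)$. Since $\coth t\le1+1/t$,
$$w_s\le2\sinh(2\pi s\kappa)+\frac2{1-s}\int_0^s\sinh(2\pi s'\kappa)\,ds'. \qquad (18)$$
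Consequently
$$\langle Q_s\rangle\le I(s)\equiv2J(s)+\frac2{1-s}\int_0^sJ(s')\,ds'. \qquad (19)$$
For $s<s_*$ the random series for $z$ thus converges in the norm $Q_s^{1/2}$, almost surely and in mean square.

## Derivation of the inequality connecting light counts with dark counts

Let $P_z$ be the probability of the event in the vacuum displaced by a fixed $z$. We first show that
$$P_z\le d^{\,s}\exp Q_s(z),\qquad0<s<1. \qquad (20)$$
This is a quantum counterpart of Wang's Harnack inequality [9]. For finitely many modes, bounds of this kind follow from the sandwiched Rényi divergences of Gaussian states [10]. We give a direct proof for the field.

The vacuum is cyclic for the algebra of the ball [3], so this algebra can be taken in the Araki–Woods representation [11]:
$$a=\sqrt{1+n}\;b_1+\sqrt n\;b_2^\dagger,$$
with two sets of oscillators $b_1,b_2$ in their ground state. Let $|\alpha\rangle=\exp(\alpha_1\cdot b_1^\dagger+\alpha_2\cdot b_2^\dagger)|0\rangle$. This vector is holomorphic in $\alpha$, and
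$$\big\|\Pi^{1/2}|\alpha\rangle\big\|^2=e^{\|\alpha\|^2}P_z,\qquad z=\sqrt{1+n}\;\alpha_1+\sqrt n\;\bar\alpha_2. \qquad (21)$$

Suppose first that the $\kappa$-spectrum of $z$ is compact in $(0,\infty)$. For $0\le\mathrm{Re}\,\zeta\le1$ put
$$\alpha_1=e^{\pi(1/2-\zeta)\kappa}v,\qquad\alpha_2=-e^{-\pi(1/2-\zeta)\kappa}\bar v,\qquad v=\frac{\sqrt{2\sinh\pi\kappa}}{2\sinh\pi(1-s)\kappa}\,z. \qquad (22)$$
The displacement in (21) equals $z$ at $\zeta=s$ and vanishes on the whole line $\mathrm{Re}\,\zeta=1$. The squared norm
$$\|\alpha(\zeta)\|^2=2\big(v,\cosh[\pi(1-2\,\mathrm{Re}\,\zeta)\kappa]\,v\big)$$
takes the same value $A$ on both boundary lines. Hence the left side of (21) is at most $e^A$ on $\mathrm{Re}\,\zeta=0$ and equals $e^Ad$ on $\mathrm{Re}\,\zeta=1$. The three-lines theorem gives
$$P_z\le d^{\,s}\exp\big(A-\|\alpha(s)\|^2\big).$$
The exponent is $4(v,\sinh(\pi s\kappa)\sinh(\pi(1-s)\kappa)v)=Q_s(z)$, which proves (20) for such $z$.

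A general displacement is produced by
$$\alpha_1=\frac{\sqrt{1+n}}{1+2n}\,z,\qquad\alpha_2=\frac{\sqrt n}{1+2n}\,\bar z,\qquad\|\alpha\|^2=(z,\tanh(\pi\kappa)z). \qquad (23)$$
The last quantity is at most a multiple of $Q_s(z)$. So $P_z$ is continuous in the norm $Q_s^{1/2}$, and (20) holds whenever $Q_s(z)$ is finite. By (12) and (18), a coherent wave of bounded spectrum therefore obeys a power bound with every exponent $s<1$.

For thermal light $P=\langle P_z\rangle$. Let $s<s_*$ and diagonalize the real covariance of the Gaussian vector $w_s^{1/2}z$. Then $Q_s=\frac12\sum_j\lambda_j\xi_j^2$ with independent standard normal $\xi_j$. By (14) and the density of the vectors $g$,
$$\lambda_j\le\sup_{\kappa>0}\frac{w_s}{w_{s_*}}=\sup_{\kappa>0}\frac{\sinh\pi s\kappa}{\sinh\pi s_*\kappa}\cdot\frac{\sinh\pi(1-s_*)\kappa}{\sinh\pi(1-s)\kappa}=\frac{s(1-s_*)}{s_*(1-s)}\equiv\gamma<1,$$
because both ratios decrease with $\kappa$. Hence
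$$\langle e^{Q_s}\rangle=\prod_j(1-\lambda_j)^{-1/2}\le\exp\frac{\langle Q_s\rangle}{1-\gamma}.$$
Together with (19) and (20) this gives (2) in the explicit form
$$\boxed{\,P\le d^{\,s}\exp\Big[\frac{s_*(1-s)}{s_*-s}\,I(s)\Big],\qquad0<s<s_*.\,} \qquad (24)$$

## Multiple photon detection and the limiting exponent

Consider a counter that measures $a(g)^\dagger a(g)$, where $g$ is a unit vector with $\kappa$-spectrum compact in $(0,\infty)$. Put $\nu=(g,ng)$ and $\mu=\langle|(g,z)|^2\rangle$. The Glauber amplitude of this mode is the sum of $(g,z)$ and an independent circular Gaussian variable of mean square $\nu$. Averaging the Poisson generating function over this amplitude gives
$$d_k=\frac{\nu^k}{(1+\nu)^{k+1}},\qquad\sum_kU_kt^k=\prod_{j=1,2}\big[1+m_j(1-t)\big]^{-1/2}. \qquad (25)$$
Here $m_j/2$ are the principal variances of the amplitude, so $m_1\ge m_2\ge\nu$ and $m_1+m_2=2(\nu+\mu)$. Both factors have positive Taylor coefficients, and therefore $U_k^{1/k}\to m_1/(1+m_1)$.

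Let $z_\psi$ be the amplitude of the first solution in (13). Any real unit $\psi$ with $\omega$-spectrum compact in $(0,\infty)$ can be included in the basis. Thus
$$|(g,z_\psi)|^2\le\mu,\qquad(z_\psi,\sinh(2\pi s\kappa)z_\psi)\le J(s). \qquad (26)$$
From now on $\psi$ belongs to one channel with $l=1$. If $\hat\psi$ is its spectral amplitude and $j_1$ is the spherical Bessel function, the continued solution is
$$u(r,y)=\sqrt{\frac2\pi}\int\hat\psi(\omega)\,\omega r\,j_1(\omega r)\sqrt{\frac{N(\omega)}\omega}\,\cosh(\omega y)\,d\omega. \qquad (27)$$

Fix $s_*<s_1<s_2<s<1$. We show that there are modes with arbitrarily small $\nu$ and with $\mu\ge\nu^{s_2}$.

Suppose not. Then for all integers $j\ge j_0$, every unit $g$ with spectrum in $[j,j+1)$ has $\mu\le2e^{-2\pi s_2j}$. By (26), the part of $z_\psi$ in this interval has squared norm at most $2e^{-2\pi s_2j}$. These parts make a summable contribution to $(z_\psi,\sinh(2\pi s_1\kappa)z_\psi)$. The part $\kappa<j_0$ contributes at most a fixed multiple of $J(s_*/2)$. By (12), $\mathcal D_{\Lambda_{s_1}}(u)$ is then bounded uniformly in $\psi$.

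Now take $\hat\psi=1$ on $[\Omega,\Omega+1]$ and zero elsewhere. Since $tj_1(t)\ge t^2/4$ for $0\le t\le1$,
$$u\ge c\sqrt\varepsilon\;\Omega^{3/2}r^2e^{\Omega(y-1/2\Theta)}\qquad\text{for } r<\frac1{\Omega+1},\quad y>\frac1{2\Theta}.$$
The lens $\Lambda_{s_1}$ is higher than $1/2\Theta$. For large $\Omega$ it contains a rectangle $r<1/(\Omega+1)$, $y_1<y<y_2$, with fixed $y_2>y_1>1/2\Theta$. The term $2u^2/r^2$ in (7) gives
$$\mathcal D_{\Lambda_{s_1}}(u)\ge c\,\varepsilon\,(y_2-y_1)\,e^{\Omega(2y_1-1/\Theta)}\to\infty,$$
a contradiction.

For a mode with $\mu\ge\nu^{s_2}$ and $\nu$ small enough, $m_1/(1+m_1)\ge\nu^{s_2}/2>\nu^s$. By (25),
$$U_k/d_k^{\,s}\to\infty\qquad(k\to\infty). \qquad (28)$$
Thus (2) fails for every $s>s_*$, whatever the constant. The multiple photon events of a single fixed counter already violate it.

## Photon detection in a small volume

Let $d>0$, choose $s=1-1/L\ge\frac12$, and put $X=\theta L$. Then $d^{\,s}\le ed$. Each lens $\Lambda_{s'}$ lies in the four-dimensional ball of radius $R/(1-s')$ about the origin. If $X\le\frac14$ and $s'\le s$, this radius is at most $1/4\Theta$, and $\rho\le C\varepsilon\Theta^4$ in the ball. Hence $s<s_*$, and (16) and (19) give
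$$J(s')\le\frac{C\varepsilon\theta^4}{(1-s')^4},\qquad\langle Q_s\rangle\le C\varepsilon X^4. \qquad (29)$$

With $\alpha$ from (23), the function $P_{tz}$ of real $t$ extends to the entire function
$$F(t)=e^{-t^2\|\alpha\|^2}\langle\bar t\alpha|\Pi|t\alpha\rangle=\sum_jF_j(z)\,t^j,\qquad F_0=d.$$
For complex $t$, the vector $|t\alpha\rangle$ has displacement $[t(1+n)+\bar tn]z/(1+2n)$, on which $Q_s$ is at most $|t|^2Q_s(z)$. Also $2\|\alpha\|^2\le Q_s(z)$, because $w_s\ge2\sinh\pi\kappa$ for $s\ge\frac12$. The Schwarz inequality with (20) and (21), followed by Cauchy's estimate, gives
$$|F(t)|\le d^{\,s}e^{2|t|^2Q_s},\qquad|F_{2j}|\le d^{\,s}\frac{(2eQ_s)^j}{j!}. \qquad (30)$$

The distribution of $z$ is even, so $P-d=\sum_{j\ge1}\langle F_{2j}\rangle$. Since $\lambda_j\le2\langle Q_s\rangle$, for small $X$ we have
$$\langle e^{2eQ_s}\rangle=\prod_j(1-2e\lambda_j)^{-1/2}=1+2e\langle Q_s\rangle+O(\langle Q_s\rangle^2).$$
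With (29) and (30) this proves (3), and shows that $P-d=\langle F_2\rangle+O(\varepsilon^2dX^8)$. The same argument with $s=\frac12$ gives, for all events and all $\theta\le c$,
$$|P-d|\le C\varepsilon\theta^4\sqrt d. \qquad (31)$$

To find the leading term, let $z^0$ be the amplitude of the uniform static fields equal to $\mathbf E,\mathbf B$ at $r=t=0$. A plane wave differs from its central value by a relative amount at most $\omega\sqrt{r^2+y^2}\,e^{\omega|y|}$. The mean energy density of the difference field is therefore at most $C\varepsilon\Theta^6(r^2+y^2)$. From (12) and (18),
$$\langle Q_s(z-z^0)\rangle\le C\varepsilon X^6.$$
The coefficient $F_2$ is a real quadratic form bounded by $CdQ_s$. Replacing $z$ by $z^0$ thus changes $\langle F_2\rangle$ by $O(\varepsilon dX^5)$.

The six central field components are uncorrelated, each with variance $\rho(0)/3$, where $\rho(0)=\varepsilon\pi^2\Theta^4/15$. Let $P(\mathbf E,\mathbf B)$ be the probability of the event in uniform static fields. Then, uniformly over all detectors,
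$$P=d+\frac{\varepsilon\pi^2\Theta^4}{90}\,(\nabla_{\mathbf E}^2+\nabla_{\mathbf B}^2)P(\mathbf E,\mathbf B)\Big|_{0}+O(\varepsilon dX^5). \qquad (32)$$

Now shrink a detector by a dilation. This preserves the vacuum and scales the fields as $R^{-2}$, so
$$U_k=d_k+\varepsilon\theta^4r_k+O(\varepsilon\theta^5), \qquad (33)$$
with $d_k$ and $r_k$ independent of $R$, $\Theta$ and $\varepsilon$. For the counter (25), expansion in $\mu$ gives
$$U_k-d_k=\mu\,\frac{(k-\nu)\,\nu^{k-1}}{(1+\nu)^{k+2}}+O(\mu^2). \qquad (34)$$
Here $\mu$ is of order $\varepsilon\theta^4$ whenever $g$ overlaps the amplitude of a uniform field. Multiple photon signals linear in the intensity, with constant limiting ratios, therefore do occur, as proposed in [1]. But they lie on top of dark counts, and by (31) no signal can be proportional to $R^3$ as $R\to0$.

It remains to show that (3) is attained. In (27) take $\hat\psi=\Theta^{-1/2}$ on $[\Theta,2\Theta]$. For $\delta\le\frac12$ put
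$$H(\delta)=\big(z_\psi,\sinh(2\pi(1-\delta)\kappa)z_\psi\big).$$
By (12) and scaling, $H(\delta)$ is $\varepsilon$ times the integral over $\Theta\Lambda_{1-\delta}$ of a fixed continuous function $\sigma\ge0$ with $\sigma(0)>0$. The integral of $\sigma$ over $y>0$ diverges, since its spatial integral is positive and increases with $y$.

The scaled lens lies in the ball of radius $\theta/\delta$ about the origin. It contains the ball whose diameter is the segment $[0,\theta/2\delta]$ of the $y$ axis. Fix $Y\ge1$. For $\theta/\delta\le2Y$ it follows that $H(\delta)$ lies between two positive multiples of $\varepsilon(\theta/\delta)^4$, with factors depending only on $Y$. So there is $M=M(Y)\ge1$ such that
$$H(\delta/2)\le MH(\delta),\qquad H(\tfrac12)\le M\delta^4H(\delta)\qquad\text{for }\theta/\delta\le Y. \qquad (35)$$

Put $K=\ln(4M)/\pi\delta$. The part $\kappa>K$ of $H(\delta)$ is at most $e^{-\pi\delta K}H(\delta/2)\le H(\delta)/4$. The part $\kappa<1$ is at most $2\cosh(\pi)H(\frac12)$, which is below $H(\delta)/4$ when $\delta\le\delta_0(Y)$. Let $\chi$ project onto $1\le\kappa\le K$. Since $1/n\ge\sinh2\pi\kappa$,
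$$S\equiv(z_\psi,\chi n^{-1}z_\psi)\ge H(\delta)/2.$$

Choose $g$ proportional to $\chi n^{-1}z_\psi$. Then (26) gives $\mu\ge S\nu$. The event "at least one count" has dark probability $d'=\nu/(1+\nu)$, which lies in $[e^{-2\pi K},e^{-2\pi}]$. In (25) we have $(1+m_1)(1+m_2)\ge(1+\nu)(1+\nu+2\mu)$, so its probability $P'$ in the light satisfies
$$P'-d'\ge(1-d')\big[1-(1+2Sd')^{-1/2}\big]\ge\tfrac13\min(1,Sd').$$
Hence
$$P'/d'-1\ge\min\{100,\ H(\delta)/6\}. \qquad (36)$$

Given a small $d$ with $\theta L\le c$, take $Y=1$ and choose $\delta$ so that $e^{-2\pi K}=d$. Then $\delta$ is comparable to $1/L$. Accept each event with probability $d/d'$. The resulting event has dark probability exactly $d$, and
$$P-d\ge c\,\varepsilon\,d\,(\theta L)^4. \qquad (37)$$
Both fourth powers in (3) are thus exact.

We can now ask how often a small detector can produce an event for which the light at least doubles the dark probability. If $P\ge2d$, then (3) forces $\theta L\ge c$, while (31) gives $P\le2\sqrt d$. Conversely, choose $Y=Y(\varepsilon)$ so large that $\varepsilon\int\sigma\ge6$ over the ball with diameter $[0,Y/2]$, and put $\delta=\theta/Y$. Then (36) gives $P'\ge2d'\ge e^{-2\pi K}$. For fixed $\varepsilon$ and sufficiently small $\theta$ we obtain
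$$e^{-C_\varepsilon/\theta}\le\sup\{P:\ P\ge2d\}\le e^{-c/\theta}. \qquad (38)$$
Such events exist in an arbitrarily small volume, but their probability vanishes faster than any power of that volume.

## Counting over a finite time interval

A detector of radius $r_0$ working for a time $T$ occupies a cylinder inside the region of assumption 2, with $R=r_0+T/2$. Inequality (24) therefore applies to any property of its whole count record, and successive responses need not be independent.

Nothing is lost by this enlargement. By the timelike tube theorem [12], the fields in the cylinder generate the observables of every double cone spanned by a timelike segment inside it. These cones cover the open ball of radius $R$ at $t=0$. The exact exponent for such detectors is thus
$$s_*=\frac2\pi\arctan\frac1{\Theta(T+2r_0)}. \qquad (39)$$
At room temperature $s_*=\frac12$ when $T+2r_0$ is about 25 fs. For long counting times $s_*\approx2/(\pi\Theta T)$, and the restriction is weak.

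Apply (24) to $k$ counts, take the $k$-th root, and let $s\to s_*$. This gives
$$\limsup_{k\to\infty}d_k^{1/k}\ \ge\ \Big(\limsup_{k\to\infty}U_k^{1/k}\Big)^{1/s_*}. \qquad (40)$$
The counters used for (28) show that the power $1/s_*$ cannot be lowered.

A detector that shows a Bose–Einstein tail in thermal light must therefore have at least a geometric tail of multiple counts in the dark. Mandel's formula for chaotic light and the formula of [1] both make the right side of (40) positive, and adding an independent background cannot reduce it. For Poisson dark counts the left side is zero. Neither formula can hold for all $k$ in a localized detector, even after a Poisson background of arbitrary rate is added.

## Conclusion

Locality restricts the counting statistics of thermal light without any model of absorption. The probability of an event is bounded by a power of its dark probability, with critical exponent $(2/\pi)\arctan(1/2R\Theta)$, and multiple photon events approach this exponent. In a small volume the largest relative signal has order $\varepsilon[R\Theta\ln(1/d)]^4$, and (32)–(34) replace the postulated law of [1]. We have not determined what happens at $s=s_*$ itself, nor the best constants in (3) and (38). We also do not claim to explain the photomultiplier experiments discussed in [1].
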